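\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \P {\mathbb P}
\def \F {\mathcal F}
\def \eps {\epsilon}

\numberwithin{equation}{section}

\title{Models of ergodic systems uncorrelated to the M\"obius function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for any bounded sequence $y$, every ergodic system has a strictly ergodic model in which correlation with $y$ can come only from the Pinsker factor. If the entropy is less than $\log N$, the model is a subshift over $N$ symbols. In particular, if $y$ has zero mean, then every K-system has a strictly ergodic model uniformly uncorrelated to $y$. This strengthens theorems of Downarowicz and Serafin and replaces their hypothesis by a necessary one. For the M\"obius function the same conclusion holds for \emph{every} ergodic system: unconditionally for logarithmic averages, and under Sarnak's conjecture for ordinary ones. If minimality and unique ergodicity are not required, then every measure-preserving system has, unconditionally, a model uncorrelated to the M\"obius function. An example shows that Fourier decay of $y$ alone cannot make such a model minimal.
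\end{abstract}
\maketitle

\section{Introduction}
Fix a real sequence $y=(y_n)_{n\ge1}$ with $|y_n|\le1$. The case of main interest is the M\"obius function $\mu$. A \emph{topological system} $(X,T)$ is a homeomorphism of a compact metric space. For a function $f:X\to\R$ we write
$$
A_nf(x)=\frac1n\sum_{i=1}^n y_if(T^ix).
$$

\begin{defn}
The system $(X,T)$ is \emph{uncorrelated} to $y$ if $A_nf\to0$ at every point, for every continuous $f$. It is \emph{uniformly uncorrelated} to $y$ if $\|A_nf\|_\infty\to0$ for every continuous $f$.
\end{defn}

Taking $f=1$ we see that no system is uncorrelated to $y$ unless $y$ has zero mean. The sequence is called \emph{aperiodic} if it has zero mean along every infinite arithmetic progression, as $\mu$ does.

Sarnak \cite{Sa} conjectured that all systems of topological entropy zero are uncorrelated to $\mu$, and he credited Bourgain with an example of positive entropy having the same property. The first published examples are due to Downarowicz and Serafin \cite{DS1}. For every aperiodic $y$ and every $N\ge2$ they built subshifts over $N$ symbols which are uncorrelated to $y$ and have entropy as close to $\log N$ as desired. In \cite{DS2} they made these subshifts strictly ergodic (minimal and uniquely ergodic) and observed that the uncorrelation is uniform. As far as we know, this is the strongest earlier result of this kind.

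Neither paper prescribes the isomorphism type of the invariant measure. By a \emph{model} of a measure-preserving system we mean a topological system carrying an isomorphic invariant measure. The following question is raised in \cite[Section~2]{DS2}, where a negative answer is expected.

\begin{que}\label{que}
Does every ergodic system have a strictly ergodic model uncorrelated to $\mu$?
\end{que}

Our main result, Theorem \ref{main}, makes no assumption on $y$. It says that every ergodic system, with Pinsker $\sigma$-algebra $\Pi$, has a strictly ergodic model on which
$$
\limsup_n\|A_nF\|_\infty\le\|E(F|\Pi)\|_1\quad\text{for every continuous }F.
$$
When the entropy is less than $\log N$, the model can be taken to be a subshift over $N$ symbols. This has two consequences.
\begin{itemize}
\item In the theorems of \cite{DS1,DS2}, aperiodicity can be weakened to zero mean, which is optimal. The entropy can be any number in $(0,\log N)$, and the invariant measure can be isomorphic to any K-system of that entropy (Corollary~\ref{K}).
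\item The answer to Question \ref{que} is positive for logarithmic averages. For ordinary averages it is positive if Sarnak's conjecture holds, so the expectation in \cite{DS2} is incompatible with that conjecture (Corollary \ref{mob}).
\end{itemize}

We do not settle Question \ref{que} unconditionally for ordinary averages. Section~\ref{last} shows that the remaining difficulty lies in strict ergodicity. Using only Davenport's estimate, we prove that every topological system can be traded for one which is uncorrelated to $\mu$ and has, up to isomorphism and up to one fixed point, the same ergodic measures (Theorem \ref{damp}). Thus uncorrelation to $\mu$ puts no restriction on the measure-preserving systems that a topological system can carry. On the other hand, for a certain aperiodic $y$, whose Fourier decay is much better than what is known for $\mu$, the analog of Question \ref{que} has a negative answer (Theorem \ref{counter}).
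\medskip

Replacing bad blocks by good ones at a sequence of scales is the usual way to prove the Jewett--Krieger theorem \cite{J,K1}, and testing blocks against pieces of $y$ is the idea of \cite{DS1}. The obstacle in combining the two is that the ergodic theorem has no rate. Consecutive scales of the construction may therefore be arbitrarily far apart, while the correlation has to be controlled at every length in between. We bridge these gaps with the method of exponential weights from the theory of prediction \cite{CL}, which merges all the correlation tests into a single adaptive one.

\section{Preliminaries}
Measure-preserving systems are invertible and act on standard probability spaces. The shift on any sequence space is denoted by $S$. Subshifts are bilateral; projecting on the nonnegative coordinates gives unilateral ones with the same entropy and the same uncorrelation properties.

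If $(X,T)$ is uniquely ergodic and $F$ is continuous, then the ergodic averages of $|F|$ converge uniformly, so
\begin{equation}\label{L1}
\limsup_n\|A_nF\|_\infty\le\|F\|_1.
\end{equation}
We use Birkhoff's theorem in its two-sided form: in an ergodic system, for $\varphi\in L^1$ and almost every $x$, the averages of $\varphi(T^nx)$ over intervals $J\ni0$ tend to $\int\varphi$ as $|J|\to\infty$.

The Pinsker $\sigma$-algebra $\Pi$ is the largest factor of entropy zero. A \emph{K-system} is one with trivial $\Pi$. For a finite partition $\mathcal P$ put $\F_n=\bigvee_{m\le n}T^{-m}\mathcal P$. It is classical that $\bigcap_n\F_n\subset\Pi$ (see \cite{D}). Hence, by the reverse martingale theorem,
\begin{equation}\label{tail}
\lim_{g\to\infty}\|E(f|\F_{-g})\|_1\le\|E(f|\Pi)\|_1\qquad(f\in L^1).
\end{equation}

\begin{lem}\label{azuma}
Let $(\F_n)_{n\in\Z}$ be an increasing sequence of $\sigma$-algebras and let $1\le g\le\ell$. For $0\le n<\ell$ let $\xi_n$ be $\F_n$-measurable, with $|\xi_n|\le2$ and $E(\xi_n|\F_{n-g})=0$. Then, for $\beta>0$,
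$$
\P\Bigl\{\sum_{n<\ell}\xi_n\ge\beta\ell\Bigr\}\le g\exp\Bigl(-\frac{\beta^2\ell}{16g}\Bigr).
$$
\end{lem}
\begin{proof}
On this event, the sum over one of the residue classes modulo $g$ is at least $\beta\ell/g$. Each class consists of at most $2\ell/g$ martingale differences bounded by $2$, so Azuma's inequality \cite{Az} applies.
\end{proof}

The next lemma is a variant of the standard bound for exponential weights \cite{CL}. Consider a countable set of \emph{experts}. Each expert $e$ has a birth time $b(e)\in\{1,2,\dots\}$ and an initial weight $q(e)>0$. The initial weights of the experts born at any one time add up to at most $c$. At each time $t\ge b(e)$ the expert receives a \emph{gain} $\gamma_t(e)\in[-2,2]$. Given $0<\lambda\le\frac12$, its \emph{weight} at time $t\ge b(e)$ is
\begin{equation}\label{weight}
W_t(e)=q(e)\exp\Bigl(\sum_{u=b(e)}^{t-1}\bigl(\lambda\gamma_u(e)-5\lambda^2\bigr)\Bigr).
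\end{equation}

\begin{lem}\label{experts}
Suppose that $\sum_{b(e)\le u}W_u(e)\gamma_u(e)\le0$ for all $u\le t$. Then every expert with $b(e)\le t$ satisfies
$$
\sum_{u=b(e)}^t\gamma_u(e)\le5\lambda\,(t-b(e)+1)+\frac1\lambda\log\frac{2c}{\lambda^2q(e)}.
$$
\end{lem}
\begin{proof}
Let $Z_u=\sum_{b(e)\le u}W_u(e)$. Since $\exp x\le1+x+x^2$ for $|x|\le1$, we have for $u\le t$
$$
Z_{u+1}\le\exp(-5\lambda^2)(1+4\lambda^2)Z_u+c\le\exp(-\lambda^2)Z_u+c.
$$
Also $Z_1\le c$. Thus $W_{t+1}(e)\le Z_{t+1}\le c/(1-\exp(-\lambda^2))\le2c/\lambda^2$. Now take logarithms.
\end{proof}

To pass to a finite alphabet we combine two known theorems.

\begin{thm}\label{symb}
Let $Y$ be an infinite, strictly ergodic, zero-dimensional system of entropy less than $\log N$. There exist a strictly ergodic subshift $\Sigma$ over $N$ symbols and a topological factor map $\Sigma\to Y$ which is a measure-theoretic isomorphism.
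\end{thm}
\begin{proof}
A zero-dimensional system of finite entropy is asymptotically $h$-expansive exactly when the entropies of a refining sequence of clopen partitions converge to the entropy function uniformly on invariant measures (see \cite{D}). For $Y$, which has one invariant measure, this is automatic. By a theorem of Burguet (\cite{B}; see also \cite[Theorem 3.1]{BD} and the comments after it), an asymptotically $h$-expansive zero-dimensional system without periodic points has a symbolic extension which is bijective on invariant measures and is an isomorphism for each of them. The minimal subset of this extension has no periodic points and has entropy less than $\log N$. By Krieger's embedding theorem \cite{K2}, it is conjugate to a subshift over $N$ symbols.
\end{proof}

\section{The main result}

\begin{thm}\label{main}
Let $y$ be any sequence with values in $[-1,1]$. Every ergodic system has a strictly ergodic zero-dimensional model $Y$ such that
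\begin{equation}\label{goal}
\limsup_n\|A_nF\|_\infty\le\|E(F|\Pi)\|_1\quad\text{for all }F\in C(Y).
\end{equation}
If the entropy of the system is less than $\log N$, then $Y$ can be chosen to be a subshift over $N$ symbols.
\end{thm}

\begin{proof}
For a periodic system, \eqref{goal} is just \eqref{L1}. Otherwise, by the Jewett--Krieger theorem, we may assume that the system is a strictly ergodic homeomorphism $T$ of a Cantor set $X$, with invariant measure $\nu$. The points of $Y$ will be made of pieces of orbits of $T$. We first fix the parameters.

\begin{itemize}
\item Put $\eps_i=2^{-i}$. Choose locally constant functions $f_i:X\to[-1,1]$, $i\ge1$, with $\|E(f_i|\Pi)\|_1<\eps_i$, such that every $u$ with $|u|\le1$ and $E(u|\Pi)=0$ is an $L^1$-limit of a subsequence of $(f_i)$. For this, take a dense sequence of such functions $u$, with each term repeated infinitely often, and approximate its $i$th term to within $\eps_i$.
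\item For each $k$, let $\mathcal P_k$ be a clopen partition with respect to which $f_1,\dots,f_k$ are measurable, and let $\F^k_n=\bigvee_{m\le n}T^{-m}\mathcal P_k$. By \eqref{tail} there is $g_k\ge1$ such that the functions $r_{k,i}=E(f_i|\F^k_{-g_k})$ satisfy $\|r_{k,i}\|_1<\eps_i$ for all $i\le k$. Put $d_{k,i}=f_i-r_{k,i}$. Then $|d_{k,i}|\le2$, and $d_{k,i}\circ T^n$ is $\F^k_n$-measurable with zero conditional expectation given $\F^k_{n-g_k}$.
\item Put $\beta_k=\eps_k^2/6$, $\lambda_k=\eps_k/20$ and $C_k=4\lambda_k^{-1}\bigl(2+\log_2(8k/\lambda_k^2)\bigr)$.
\item The \emph{scales} $L_k$ will be chosen inductively, starting from $L_0=1$. We require $L_k\ge5L_{k-1}$ and
\begin{gather}
L_k\ge\frac{4g_k}{\eps_k},\qquad g_k\exp\Bigl(-\frac{\eps_k^2L_k}{16g_k}\Bigr)<\frac12,\qquad\frac{\log(12L_k)}{L_k}\le\frac{\beta_k^2}{32g_k},\label{ca}\\
\frac{C_k\log(2L_k^2)}{L_k}\le\frac1k,\qquad\frac{C_kL_k\log(2L_{k+1}^2)}{L_{k+1}}\le\frac1k.\label{cb}
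\end{gather}
All of these hold if each scale is large enough given the earlier ones. One more condition, \eqref{cc}, is stated below.
\item The \emph{markers} are clopen sets $X=M_0\supset M_1\supset\cdots$ such that consecutive visits of any orbit to $M_k$ are between $L_k$ and $3L_k$ steps apart. As in Krieger's marker lemma \cite{K2}, one chooses greedily a clopen $M_k\subset M_{k-1}$ whose visits are at least $L_k$ apart and such that each visit to $M_{k-1}$ is less than $L_k$ steps from a visit to $M_k$. The gaps are then at most $2L_k+3L_{k-1}\le3L_k$.
\end{itemize}
\medskip

\noindent\emph{Segments and tests.} A \emph{segment} $(z,\ell)$ is the finite orbit $z,Tz,\dots,T^{\ell-1}z$. It is a \emph{$k$-segment} if $L_k\le\ell\le4L_k$. We cut a $(k+1)$-segment $(z,\ell)$ at all times $n\in[L_k,\ell-L_k]$ with $T^nz\in M_k$. The pieces are $k$-segments, called its \emph{components}.

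A \emph{$k$-test} of length $\ell$ consists of a probability vector $(\rho_i)_{i\le k}$ and real numbers $w_{i,n}$ ($i\le k$, $0\le n<\ell$) with $|w_{i,n}|\le\rho_i$. A $k$-segment $(z,\ell)$ \emph{passes} the test if
$$
\sum_{i,n}w_{i,n}f_i(T^nz)\le2\ell\sum_i\rho_i\eps_i.
$$
A $k$-segment is \emph{calm} if $\sum_{n<\ell}|r_{k,i}(T^nz)|\le\eps_i\ell$ for all $i\le k$. A calm segment which fails the test satisfies
\begin{equation}\label{fail}
\sum_{i,n}w_{i,n}d_{k,i}(T^nz)>\ell\sum_i\rho_i\eps_i\ge\eps_k\ell.
\end{equation}

We will define \emph{good} $k$-segments by induction on $k$, in such a way that for each $\ell$ the set of $z$ with $(z,\ell)$ good is clopen. All $1$-segments are good. Let $B_k$ be the set of points which lie on some $k$-segment that is not good or not calm. The last condition on the scales is
\begin{equation}\label{cc}
\nu(B_k)<\eps_k/3.
\end{equation}
For $k=1$ it holds when $L_1$ is large, by the ergodic theorem.

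Suppose that $L_k$, $M_k$ and the good $k$-segments have been defined and that \eqref{cc} holds. Take a $k$-test of length $\ell\in[L_k,4L_k]$. By Lemma \ref{azuma} and \eqref{ca}, the set of $z$ satisfying \eqref{fail} has measure less than $\frac12$. For any $z$ outside this set and outside $B_k$, the segment $(z,\ell)$ is good and passes the test. For each test we fix one such segment and call it the \emph{spare} of the test.
\medskip

\noindent\emph{The $k$-correction.} Let a $(k+1)$-segment $(z,\ell)$ have components $\sigma_1,\sigma_2,\dots$, where $\sigma_t$ begins at time $a_t$ and has length $\ell_t$. Working from left to right, we turn them into good $k$-segments $\sigma_1',\sigma_2',\dots$ of the same lengths.

The experts are the quadruples $e=(i,s,b,p)$ with $i\le k$, $s=\pm1$, $b\ge1$ and $p\ge1$. The birth time of $e$ is $b$ and its initial weight is $p^{-2}$, so we may take $c=4k$. This expert watches the correlation of $sf_i$, read from the $b$th component on, with $y_p,y_{p+1},\dots$. For $t\ge b$ and a segment $\sigma=(z',\ell_t)$ let
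$$
\gamma_t(e,\sigma)=\frac1{4L_k}\sum_{n<\ell_t}\bigl(s\,y_{p+a_t-a_b+n}\,f_i(T^nz')-2\eps_i\bigr)\in[-2,2].
$$
Suppose that $\sigma_1',\dots,\sigma_{t-1}'$ have been chosen. The gains $\gamma_u(e)=\gamma_u(e,\sigma_u')$, $u<t$, determine the weights $W_t(e)$ by \eqref{weight} with $\lambda=\lambda_k$. After division by the total weight, the inequality
$$
\sum_{b(e)\le t}W_t(e)\gamma_t(e,\sigma)\le0
$$
says that $\sigma$ passes a certain $k$-test of length $\ell_t$. In this test $\rho_i$ is the share of the weight held by the experts with first entry $i$. We call it the \emph{current test}. If $\sigma_t$ is good and passes the current test, we put $\sigma_t'=\sigma_t$. Otherwise $\sigma_t$ is \emph{replaced}, and $\sigma_t'$ is the spare of the current test.

The hypothesis of Lemma \ref{experts} now holds by construction. Let $z_0,\dots,z_{\ell'-1}$ be the points of a run of consecutive corrected segments $\sigma_b',\dots,\sigma_t'$. Apply the lemma to the experts $(i,\pm1,b,p)$ and multiply by $4L_k$. Since $(t-b+1)L_k\le\ell'$ and $20\lambda_k\le\eps_i$, we obtain
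\begin{equation}\label{run}
\Bigl|\sum_{n<\ell'}y_{p+n}f_i(z_n)\Bigr|\le3\eps_i\ell'+C_kL_k\log(2p)\qquad(i\le k,\ p\ge1).
\end{equation}

We declare the $(k+1)$-segment $(z,\ell)$ \emph{good} if its replaced components have total length at most $\eps_k\ell$. For fixed $\ell$, the cuts, the goodness of the components and the values $f_i(T^nz)$ are locally constant in $z$. So are, therefore, the set of replaced components and the spares used. In particular goodness is a clopen condition. Note that neither the correction nor the goodness of $(z,\ell)$ depends on the value of $L_{k+1}$. The following lemma allows us to satisfy \eqref{cc} for $k+1$, and so completes the induction.

\begin{lem}
$\nu(B_{k+1})\to0$ as $L_{k+1}\to\infty$.
\end{lem}
\begin{proof}
We drop the subscript $k$ from $L_k$, $g_k$ and $\beta_k$. Call a replaced component \emph{unlucky} if it is good and calm. All other replaced components lie in $B_k$. Let $E_\ell$ be the set of $z$ for which the unlucky components of $(z,\ell)$ have total length greater than $\eps_k\ell/3$. We claim that, for $\ell\ge5L$,
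\begin{equation}\label{unlucky}
\nu(E_\ell)\le g\exp\Bigl(-\frac{\beta^2\ell}{32g}\Bigr).
\end{equation}

The \emph{record} of $z$ is the list of the lengths $\ell_t$, each with one of three labels: kept, unlucky, or otherwise replaced. A record has at most $\ell/L$ entries and its lengths add up to $\ell$, so there are at most $(12L)^{\ell/L}$ records.

Fix the record of some point of $E_\ell$. For \emph{every} $z\in X$, simulate the correction as this record dictates: cut $(z,\ell)$ into pieces of the recorded lengths, keep the pieces labeled as kept, and substitute the spare of the current test for each of the others. The coefficients $w^t_{i,n}$ of the $t$th test in the simulation depend only on the values $f_j(T^mz)$ with $j\le k$ and $0\le m<a_t$. Hence they are $\F^k_{a_t-1}$-measurable. Define
$$
\xi_n=\sum_{i\le k}w^t_{i,n-a_t}\cdot d_{k,i}\circ T^n
$$
if $a_t+g\le n<a_t+\ell_t$ for some $t$ labeled unlucky, and $\xi_n=0$ for all other $n$. These variables satisfy the assumptions of Lemma \ref{azuma}.

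If $z$ really has the fixed record, then the simulation coincides with the actual correction. By \eqref{fail} and \eqref{ca}, each unlucky component then contributes more than $\eps_k\ell_t-2g\ge\eps_k\ell_t/2$ to $\sum\xi_n(z)$, and so $\sum\xi_n(z)\ge\beta\ell$. Summing over the records, we get
$$
\nu(E_\ell)\le(12L)^{\ell/L}\,g\exp\Bigl(-\frac{\beta^2\ell}{16g}\Bigr),
$$
and \eqref{unlucky} follows from the last inequality in \eqref{ca}.

A point of $B_{k+1}$ lies on a segment $(z,\ell)$ with $\ell\ge L_{k+1}$ of one of three kinds:
\begin{enumerate}
\item $z\in E_\ell$;
\item more than $2\eps_k\ell/3$ points of the segment belong to $B_k$;
\item the average of $|r_{k+1,i}|$ over the segment exceeds $\eps_i$ for some $i\le k+1$.
\end{enumerate}
The points covered by segments of the first kind have measure at most $\sum_{\ell\ge L_{k+1}}\ell\,\nu(E_\ell)$, which tends to zero by \eqref{unlucky}. For the other two kinds the measure tends to zero by the ergodic theorem, because $\nu(B_k)<\eps_k/3$ and $\|r_{k+1,i}\|_1<\eps_i$.
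\end{proof}

\noindent\emph{The model.} A \emph{$k$-string} is a partition of $\Z$ into intervals, each filled with a $k$-segment of matching length. We regard it as an element of $(X\times\{0,1\})^\Z$, where the symbol $1$ marks the beginnings of the segments. Applying the $k$-correction to every segment of a $(k+1)$-string gives a $k$-string made of good segments. This operation is continuous and commutes with the shift.

Let $\Omega$ be the set of all sequences $\omega=(\omega^k)_{k\ge1}$ in which each $\omega^k$ is a $k$-string and is the $k$-correction of $\omega^{k+1}$. It is a compact, zero-dimensional, shift-invariant set. All segments of all the $\omega^k$ are good, which gives the following property.
\begin{enumerate}
\item[(P)] Let $j\le k$. In each segment of $\omega^k$, the coordinates affected by a replacement in one of the corrections $k-1,\dots,j$ make up a fraction at most $\sum_{l\ge j}\eps_l=2\eps_j$.
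\end{enumerate}

The \emph{natural} $k$-string of $x\in X$ is the orbit of $x$ cut at its visits to $M_k$. As the markers are nested, the components of natural $(k+1)$-segments are natural $k$-segments. Let $V_k$ be the set of $x$ for which coordinate $0$ falls in a replaced component when the natural $(k+1)$-string of $x$ is corrected. A segment which is not good lies in $B_{k+1}$, so
$$
\nu(V_k)\le\eps_k+\nu(B_{k+1})\le2\eps_k.
$$
Thus, for almost every $x$, each $T^nx$ belongs to only finitely many $V_k$. For such an $x$, apply the corrections $K-1,\dots,k$ to its natural $K$-string. The resulting segment covering coordinate $n$ is the same for all $K$ so large that $T^nx\notin\bigcup_{l\ge K}V_l$. Letting $K\to\infty$ we obtain an equivariant measurable map $\psi:X\to\Omega$, defined almost everywhere. If $x\notin\bigcup_{l\ge k}V_l$, then the $k$th string of $\psi(x)$ carries the point $x$ at coordinate $0$. Hence $\psi$ is an isomorphism between $\nu$ and $\psi_*\nu$.

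Let $F_i(\omega)$ be the value of $f_i$ at the point carried by $\omega^i$ at coordinate $0$. The function $F_i$ is continuous, and
\begin{equation}\label{close}
\|F_i\circ\psi-f_i\|_1\le2\sum_{l\ge i}\nu(V_l)\le8\eps_i.
\end{equation}
\smallskip

\noindent\emph{Unique ergodicity.} Let $F$ be a continuous function of the coordinates in $[-R,R]$ of the first $j$ strings. Such functions are dense in $C(\Omega)$. For $k\ge j$ and $x\in X$, let $G_k(x)$ be the value of $F$ on the strings obtained from the natural $k$-string of $x$ by the corrections $k-1,\dots,1$. Then $G_k\in C(X)$.

Take $\omega\in\Omega$, $K>k$, and a segment $(z,\ell)$ of $\omega^K$, beginning at coordinate $a$. Consider a segment of $\omega^k$ inside it which touches neither end of $(z,\ell)$ and is not affected by replacements in the corrections $K-1,\dots,k$. It is a natural $k$-segment of the orbit of $z$, and it determines the lower strings on its interval. By (P), we therefore have $F(S^{a+n}\omega)=G_k(T^nz)$ for all $n\in[0,\ell)$ with at most
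$$
2\eps_k\ell+8L_k+2R\ell/L_k
$$
exceptions. As $K\to\infty$, the averages of $G_k$ over $K$-segments tend uniformly to $\int G_k\,d\nu$. It follows that the integral of $F$ with respect to any invariant measure on $\Omega$ is within $4\|F\|_\infty(\eps_k+R/L_k)$ of $\int G_k\,d\nu$. Since $k$ is arbitrary, $\psi_*\nu$ is the only invariant measure. Its support $Y$ is a strictly ergodic model of $(X,\nu,T)$.
\medskip

\noindent\emph{The correlation estimate.} Fix $i$ and $\omega\in\Omega$, and suppose that $L_k^2\le n<L_{k+1}^2$ with $k\ge i$. We estimate $\sum_{m=1}^ny_mF_i(S^m\omega)$. The segments of $\omega^k$ which are only partly contained in $[1,n]$ contribute at most $8L_k$. On the complete segments, (P) shows that evaluating $f_i$ on $\omega^k$ instead of $\omega^i$ changes the sum by at most $4\eps_in$. The complete segments form at most $n/L_{k+1}+2$ runs, each lying in a single segment of $\omega^{k+1}$. To each run we apply \eqref{run}, with $p\le n$ equal to its first coordinate. Using \eqref{cb} and the monotonicity of $\log(2n)/n$, we get
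$$
|A_nF_i(\omega)|\le7\eps_i+\frac{8L_k}n+\Bigl(\frac1{L_{k+1}}+\frac2n\Bigr)C_kL_k\log(2n)\le7\eps_i+\frac8{L_k}+\frac3k.
$$
Thus $\limsup_n\|A_nF_i\|_\infty\le7\eps_i$.

Now let $F\in C(Y)$. We may assume that $|F|\le\frac12$. By \eqref{close} and the choice of the $f_i$, a subsequence of $(F_i)$ converges in $L^1$ to $F-E(F|\Pi)$. By \eqref{L1},
$$
\limsup_n\|A_nF\|_\infty\le7\eps_i+\|F-F_i\|_1,
$$
and along that subsequence the right hand side tends to $\|E(F|\Pi)\|_1$. This is \eqref{goal}.

Finally, suppose that the entropy is less than $\log N$, and let $\Sigma\to Y$ be given by Theorem \ref{symb}. Every $F\in C(\Sigma)$ can be approximated in $L^1$ by lifts of continuous functions on $Y$. By \eqref{L1}, the inequality \eqref{goal} passes to $\Sigma$.
\end{proof}

\section{Consequences}

\begin{cor}\label{K}
If $y$ has zero mean, then every K-system has a strictly ergodic model uniformly uncorrelated to $y$, which is a subshift over $N$ symbols whenever the entropy is less than $\log N$. In particular, for every $h\in(0,\log N)$ there is a strictly ergodic subshift over $N$ symbols which has entropy exactly $h$, is isomorphic to a Bernoulli shift, and is uniformly uncorrelated to $y$.
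\end{cor}
\begin{proof}
Apply \eqref{goal} to $F-\int F$, and use the zero mean of $y$ for the constant.
\end{proof}

The value $h=\log N$ has to be excluded, because the full shift correlates with $y$ unless $\frac1n\sum_{i\le n}|y_i|\to0$.

By \emph{logarithmic} uncorrelation we mean the notion obtained by replacing $A_nf(x)$ with $\frac1{\log n}\sum_{i\le n}\frac1iy_if(T^ix)$. The second half of the next proof is the moving orbit argument of \cite{AKLR}.

\begin{cor}\label{pinsker}
Suppose that all uniquely ergodic models of the Pinsker factor of an ergodic system are uncorrelated to $y$. Then the model $Y$ of Theorem \ref{main} is uniformly uncorrelated to $y$. The same holds for logarithmic uncorrelation.
\end{cor}
\begin{proof}
Suppose that $A_{n_r}F(x_r)\ge a>0$ for some $F\in C(Y)$, $x_r\in Y$ and $n_r\to\infty$. Extend $y$ by zeros to a point of $[-1,1]^\Z$, and write $v=(v_j)$ for a general point of this space. Passing to a subsequence, we may assume that the empirical measures of the pairs $(S^iy,S^ix_r)$, $1\le i\le n_r$, converge to an invariant measure $\zeta$. Its second marginal is the invariant measure of $Y$. Denote the first one by $\kappa$. By \eqref{goal}, we have $|\int v_0G\,d\zeta|\le\|E(G|\Pi)\|_1$ for all $G\in C(Y)$, hence for all integrable $G$. Taking $G=F-E(F|\Pi)$ gives
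\begin{equation}\label{join}
\int v_0\,E(F|\Pi)\,d\zeta=\int v_0F\,d\zeta\ge a.
\end{equation}

Let $(Z,R)$ be a strictly ergodic model of the Pinsker factor. Choose $G\in C(Z)$ which, viewed as a function on $Y$, is within less than $a/2$ of $E(F|\Pi)$ in $L^1$. The function
$$
\Phi_H(v)=\max_{z\in Z}\frac1H\sum_{j<H}v_jG(R^jz)
$$
is continuous, and $\int\Phi_H\,d\kappa>a/2$ by \eqref{join} and the invariance of $\zeta$. So, for fixed $H$ and large $r$, the average of $\Phi_H(S^iy)$ over the $i\le n_r$ in some residue class modulo $H$ exceeds $a/2$. Cut $\Z$ at this class and fill each interval with a piece of orbit attaining the maximum. For large $r$ this gives points $z_i\in Z$ with $\frac1{n_r}\sum_{i\le n_r}y_iG(z_i)>a/3$.

Let $r(H)$ grow very fast. Use the sequence constructed for $H$ on the interval $(n_{r(H-1)},n_{r(H)}]$, and a true orbit to the left of all these intervals. We obtain $z\in Z^\Z$ with $\limsup_n\frac1n\sum_{i\le n}y_iG(z_i)>0$. The set $\{i:z_{i+1}\ne Rz_i\}$ has Banach density zero, so every invariant measure on the orbit closure of $z$ is carried by true orbits of $R$. This orbit closure is therefore a uniquely ergodic model of the Pinsker factor, and it correlates with $y$. This is a contradiction.

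The logarithmic case is proved in the same way. Indeed, \eqref{goal} passes to logarithmic averages by partial summation, and treating the factor $1/i$ as constant on intervals of length $H$ causes a bounded total error.
\end{proof}

\begin{cor}\label{mob}
Let $Y$ be the model given by Theorem \ref{main} for $y=\mu$ and an arbitrary ergodic system.
\begin{enumerate}
\item[(a)] $Y$ is uniformly logarithmically uncorrelated to $\mu$.
\item[(b)] If Sarnak's conjecture holds for uniquely ergodic systems, then $Y$ is uniformly uncorrelated to $\mu$.
\item[(c)] If the Pinsker factor has discrete spectrum, or is an ergodic unipotent diffeomorphism of a nilmanifold, then $Y$ is uniformly uncorrelated to $\mu$.
\end{enumerate}
\end{cor}
\begin{proof}
A uniquely ergodic model of the Pinsker factor has topological entropy zero, so (b) follows from Corollary \ref{pinsker}. Frantzikinakis and Host \cite[Theorem 1.1]{FH} proved that every uniquely ergodic system of entropy zero is logarithmically uncorrelated to $\mu$, which gives (a). All uniquely ergodic models of the systems in (c) are uncorrelated to $\mu$ by \cite{HWZ,AKLR}.
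\end{proof}

\begin{rem}
According to the recent preprint \cite{O}, $\frac1n\sum_{i\le n}\mu_i\mu_{i+j}\to0$ for every $j\ge1$. Granting this, the spectral measure of $v_0$ with respect to $\kappa$ is a multiple of Lebesgue measure. Then \eqref{join} is impossible if $E(F|\Pi)$ has singular spectral measure, so (c) extends to all Pinsker factors with singular spectrum. Nothing else in this paper relies on \cite{O}.
\end{rem}

\section{The role of minimality}\label{last}
Put
$$
D_n=\sup_{\alpha\in\R}\Bigl|\frac1n\sum_{j=1}^ny_je^{2\pi ij\alpha}\Bigr|.
$$
For $y=\mu$, Davenport \cite{Da} proved that $D_n=O((\log n)^{-A})$ for every $A$, so the next theorem applies. Its proof attaches an amplitude to each point of an orbit. The amplitude is small where large correlations occur at many scales, and the points at which the averages fail to converge are absorbed by a fixed point.

\begin{thm}\label{damp}
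Suppose that $\sum_nD_n^2/n<\infty$. For every topological system $(X,T)$ there exist a topological system $\widehat X$ uncorrelated to $y$, a fixed point $o\in\widehat X$, and a continuous equivariant map $\pi:\widehat X\setminus\{o\}\to X$ such that:
\begin{enumerate}
\item[(a)] every invariant measure on $X$ is the isomorphic image, under $\pi$, of an invariant measure on $\widehat X\setminus\{o\}$;
\item[(b)] $\pi$ is an isomorphism for every ergodic measure on $\widehat X$ other than $\delta_o$.
\end{enumerate}
In particular, $\widehat X$ and $X$ have the same topological entropy.
\end{thm}

\begin{proof}
Let $U=T\times S$ act on $E=X\times[0,1]^\Z$. By the Stone--Weierstrass theorem, there is a linearly dense sequence $(\varphi_i)$ in $C(E)$ in which $\varphi_i(x,\theta)$ is the product of a continuous function of $x$, bounded by $1$, and at most $i$ coordinates of $\theta$. Choose positive integers $m_n$, nondecreasing and tending to infinity, and then $\eta>0$, so that $3\eta\sum_nm_n^4D_n^2/n\le\frac14$. For $\xi\in E$ and $c\in[0,\infty)$ let
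\begin{gather*}
Q_n(\xi)=\frac\eta n\sum_{i\le m_n}\sum_{t\in\Z}e^{-|t|/m_n}|A_n\varphi_i(U^t\xi)|^2,\qquad Q=\sum_nQ_n,\\
\Gamma_c(\xi)=\frac1{1+\sqrt{c+Q(\xi)}},
\end{gather*}
with $\Gamma_c=0$ where $Q=\infty$. Each $Q_n$ is continuous, and
\begin{equation}\label{slow}
Q_n(U^{\pm1}\xi)\le e^{1/m_n}Q_n(\xi).
\end{equation}

Consider a measure-preserving system $(W,R)$ together with an equivariant measurable map $x:W\to X$. For a measurable $\vartheta:W\to[0,1]$ put $\xi_\vartheta=(x,(\vartheta\circ R^s)_{s\in\Z})$. We claim that \emph{the map $\vartheta\mapsto\Gamma_c\circ\xi_\vartheta$ is a contraction in the $L^2$-metric, and its values are almost everywhere positive.}

By the spectral theorem, $\|A_nu\|_2\le D_n\|u\|_2$ for $u\in L^2(W)$. Also $\sum_te^{-|t|/m}\le3m$. Hence $Q\circ\xi_\vartheta$ is integrable, which gives the positivity. Next, $\sqrt{Q(\xi)}$ is the $\ell^2$-norm of the vector with entries $(\eta e^{-|t|/m_n}/n)^{1/2}A_n\varphi_i(U^t\xi)$, and $\Gamma_c$ is a $1$-Lipschitz function of this vector. Since $\|\varphi_i\circ\xi_\vartheta-\varphi_i\circ\xi_{\vartheta'}\|_2\le i\|\vartheta-\vartheta'\|_2$, we get
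$$
\|\Gamma_c\circ\xi_\vartheta-\Gamma_c\circ\xi_{\vartheta'}\|_2^2\le3\eta\sum_n\frac{m_n^4D_n^2}n\,\|\vartheta-\vartheta'\|_2^2\le\frac14\|\vartheta-\vartheta'\|_2^2,
$$
as claimed.

Let $E_0$ be the set of $\xi=(x,\theta)$ such that $\theta_s=\Gamma_0(U^s\xi)$ for all $s\in\Z$. Define $\widehat X$ as the compact invariant set $\overline{E_0}\cup(X\times\{0\})$ with $X\times\{0\}$ collapsed to a point $o$, and let $\pi(x,\theta)=x$.

Take $\xi=(x,\theta)\in\overline{E_0}$ with $\theta\ne0$, and let $\xi^r\in E_0$ tend to $\xi$. Then $Q(U^s\xi^r)\to(1/\theta_s-1)^2$ for each $s$. One of these limits is finite, so by \eqref{slow} all of them are. By the continuity of the $Q_n$,
$$
c_s:=(1/\theta_s-1)^2-Q(U^s\xi)=\lim_{J\to\infty}\lim_{r\to\infty}\sum_{n>J}Q_n(U^s\xi^r)\ge0.
$$
Since $m_n\to\infty$, \eqref{slow} shows that $c_s$ does not depend on $s$. Thus there is an invariant Borel function $c(\xi)\in[0,\infty)$ such that
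\begin{equation}\label{fix}
Q(\xi)<\infty\quad\text{and}\quad\theta_0=\Gamma_{c(\xi)}(\xi)\qquad\text{for all }\xi\in\widehat X\setminus\{o\}.
\end{equation}

If $|u_{n+1}-u_n|\le2/n$ and $\sum u_n^2/n<\infty$, then $u_n\to0$. Indeed, if $|u_n|\ge\eps$ with $\eps\le1$, then $|u_j|\ge\eps/2$ for $n\le j\le(1+\eps/4)n$, and these terms contribute at least a constant times $\eps^3$ to the sum. By \eqref{fix}, this applies to $u_n=A_n\varphi_i(\xi)$ for every $i$ and every $\xi\ne o$. Hence $A_nF(\xi)\to0$ for all $F\in C(E)$, and so, by Tietze's theorem, for all $F\in C(\widehat X)$. The same observation applied to the means of $y$, which are bounded by $D_n$, takes care of the point $o$. Thus $\widehat X$ is uncorrelated to $y$.

Given an invariant measure on $X$, apply the claim with $W=X$ and $c=0$. The fixed point $\vartheta$ of the contraction yields an equivariant section $\xi_\vartheta$ of $\pi$, which takes almost all of its values in $E_0\setminus(X\times\{0\})$. This proves (a).

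Let $\widehat\nu\ne\delta_o$ be an ergodic measure on $\widehat X$. Then $c(\xi)$ is almost everywhere equal to a constant $c$. By \eqref{fix}, $\theta_0$ is the fixed point of the contraction associated with $c$ and $(\widehat X,\widehat\nu)$. If $\vartheta$ is the fixed point associated with $c$ and $(X,\pi_*\widehat\nu)$, then $\vartheta\circ\pi$ is a fixed point of the former contraction as well. So $\theta_0=\vartheta\circ\pi$ almost everywhere, which proves (b). The statement on entropy follows from the variational principle.
\end{proof}

If $X$ is a strictly ergodic model of a given ergodic system, then $\widehat X$ is a model uncorrelated to $\mu$ in which every ergodic measure except $\delta_o$ is isomorphic to the given one. If $X=[0,1]^\Z$, then $\widehat X$ is a single system, uncorrelated to $\mu$, which is a model of \emph{every} measure-preserving system. This contrasts with the strong MOMO property of \cite{AKLR}, which forces uncorrelation of all systems having the same ergodic measures up to isomorphism \cite[Theorem A]{ADKL}.

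Our last result shows that the hypothesis of Theorem \ref{damp} does not give minimal models. It also shows that the Pinsker factor cannot be ignored in Section 4.

\begin{thm}\label{counter}
There is an aperiodic sequence $y$ over $\{-1,1\}$, with $D_n=O(n^{-1/5})$, having the following property. If an ergodic system has the Thue--Morse system as a factor, then none of its minimal models is uncorrelated to $y$.
\end{thm}
\begin{proof}
Let $(t_n)_{n\ge0}$ be the Thue--Morse sequence over $\{-1,1\}$. Let $(s_l)_{l\ge0}$ be the concatenation of the blocks $(0)$, $(0,1)$, $(0,1,2),\dots$, and put
$$
y_n=t_{n+s_l}\qquad\text{for }2^l\le n<2^{l+1}.
$$
By Gelfond's estimate \cite{G}, $\sum_{n<2^k}t_ne^{2\pi in\alpha}=O(3^{k/2})$ uniformly in $\alpha$. Any interval of length $L$ splits into dyadic intervals, at most two of each size, and on each of them $t$ equals an initial block up to sign. So the sum over such an interval is $O(L^{\log3/\log4})$. As $\log3/\log4<\frac45$, we get $D_n=O(n^{-1/5})$, which implies aperiodicity.

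Let $(Y,R)$ be a minimal model of a system as in the statement, and let $f:Y\to\{-1,1\}$ be the zero coordinate of the Thue--Morse factor. For almost every $x$ and every $k$, the sequence $(f(R^nx))_{n\in\Z}$ is a concatenation of blocks $\pm(t_0,\dots,t_{2^k-1})$. Coordinate $0$ has position $a_k(x)\in[0,2^k)$ in its block, where $a_k(x)$ is the reduction modulo $2^k$ of a Haar distributed $2$-adic integer. Choose $F\in C(Y)$ with $\|F-f\|_1<\frac1{10}$, and consider the open sets
$$
O_J=\Bigl\{z\in Y:\ \Bigl|\sum_{2^l\le n<2^{l+1}}y_nF(R^nz)\Bigr|>2^{l-1}\text{ for some }l\ge J\Bigr\}.
$$

Fix $J$ and $m$. There are infinitely many $j$ with $(s_j,\dots,s_{j+m-1})=(0,\dots,m-1)$. The event $a_{j+m+1}(x)<2^j$ says that $m+1$ specified binary digits vanish. By independence, for almost every $x$ it occurs for infinitely many of these $j$. Fix a typical $x$ and a large such $j\ge J$, and put $z=R^{-a_{j+m+1}(x)}x$. For $0\le s<m$ and $l=j+s$ we have $s_l=s$, and therefore
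$$
\sum_{2^l\le n<2^{l+1}}y_nf(R^{n+s}z)=\pm2^l.
$$
The points involved lie on the segment $(z,3\cdot2^l)$, which passes through $x$. By the ergodic theorem at $x$, replacing $f$ with $F$ changes the sum by less than $\frac3{10}2^l$ if $j$ is large. Hence $z,Rz,\dots,R^{m-1}z$ all belong to $O_J$.

So $O_J$ contains arbitrarily long segments, and by minimality it is dense. By Baire's theorem some point lies in every $O_J$. At this point $A_nF$ does not tend to zero.
\end{proof}

\end{document}
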